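# Certifying population histories with bottlenecks from four sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population histories are inferred by fitting a few epochs and bottlenecks to genetic data, and a good fit need not rule out histories that were never tried. We show that linked sites in four sequences can rule them out. For every history with finitely many constant epochs and instantaneous bottlenecks, we construct a polynomial statistic whose mean is zero under that history and positive under any other. We characterize the histories determined by finitely many moments of the first two coalescence times: they are those for which an associated survival function is holonomic. We then build a confidence set from $L$ loci that is valid for all histories and has diameter $O(L^{-1/10})$ at every piecewise constant one. The exponent $1/10$ cannot be improved, even with complete sequences from arbitrarily large samples, and recombination costs an arbitrarily small loss in it. Pairs of non-recombining sequences give only logarithmic precision.

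## 1 Introduction

### 1.1 Population histories with bottlenecks

González Casanova, Miró Pina and Siri-Jégousse [9], following Birkner et al. [5], identified the limit genealogies of Wright-Fisher models with bottlenecks. Soft bottlenecks change the clock of the Kingman coalescent, while drastic ones lead to the symmetric coalescent and its relatives. One motivation for such models is to infer the past of a population. We study what genetic data can establish about that past.

Myers, Fefferman and Patterson [17] showed that the expected site frequency spectrum, even for all sample sizes, does not distinguish a constant population from certain non-constant ones. Bhaskar and Song [4] recovered identifiability by restricting the competing histories: among those with $K$ constant pieces, $2K$ sequences suffice. Terhorst and Song [20] proved a logarithmic minimax lower bound for estimators based on the spectrum, and pointed to linked sites as information that their analysis leaves out. The bounds of [14, 15] assume that coalescence times are observed exactly. Linked sites are used in [6] to fit a parametric bottleneck model.

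Restricting the competitors has practical consequences. The ancient human bottleneck reported in [13] was attributed in [7] to fitting a sharp model to a smooth history, and untested models are one of the two blind spots discussed in [11]. We therefore put no restriction on the competing size histories.

**Definition 1.1 (History).** A *history* is a nondecreasing right-continuous function $\Lambda:[0,\infty)\to[0,\infty]$ with $\Lambda(\infty)=\infty$. Its genealogy is $\{\Pi_{\Lambda(t)}\}_{t\ge0}$, where $\Pi$ is the Kingman coalescent. A history is *piecewise constant* if there are $0=t_0<\dots<t_m<t_{m+1}=\infty$ such that it is finite and affine, with slope $c_i>0$, on each epoch $[t_i,t_{i+1})$.

A population of scaled size $N(t)$ corresponds to $d\Lambda=dt/N(t)$. A jump of $\Lambda$ is a long soft bottleneck in the sense of [9], and jumps are allowed at every $t_i$.

We write $z=e^{-3\Lambda}$ and $z_0=e^{-3\Lambda_0}$, with value $1$ at negative times, and use the Lévy distance
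$$\operatorname{dist}(\Lambda,\Lambda_0)=\inf\{h>0:\ z_0(t+h)-h\le z(t)\le z_0(t-h)+h\ \text{ for all }t\in\mathbb R\}.$$
It measures errors in both the dates and the strengths of bottlenecks.

### 1.2 Histories determined by finitely many moments

Sample four sequences at a non-recombining locus, and let $U\le V\le W$ be their coalescence times. Mutations occur at a known rate $\theta>0$ per lineage, under the infinite sites model with known ancestral states. We observe $\xi=(\xi_1,\xi_2,\xi_3)$, where $\xi_i$ counts the mutations carried by exactly $i$ sequences. Two unphased diploid genomes provide these counts.

Call a function *holonomic* if, as a distribution on $(0,\infty)$, it solves a nonzero linear differential equation with polynomial coefficients.

**Theorem 1.2.** *Let $\Lambda_0$ be a finite-valued history such that $\Lambda_0(t)-ct$ is nondecreasing for some $c>0$. The following are equivalent.*

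1. *For some $k$, no other history has the same moments $\mathbb E[U^aV^b]$, $a+b\le k$.*
2. *The function $z_0$ is holonomic.*

*In that case, the moments of $\xi$ of order at most $k$ also determine $\Lambda_0$ among all histories.*

The assumption says that the population size is bounded above. For piecewise constant histories, which are holonomic, one statistic is enough and it controls the distance.

**Theorem 1.3.** *Let $\Lambda_0$ be piecewise constant and set $w(t)=\min(1,|t-t_0|,\dots,|t-t_m|)$. There are a polynomial $\Phi$ and constants $k,C$ such that $\mathbb E_{\Lambda_0}\Phi(\xi)=0$ and, for every history $\Lambda$ with $\mathbb E_\Lambda W^k<\infty$,*
$$\operatorname{dist}(\Lambda,\Lambda_0)^5+\int_0^\infty w^2(z-z_0)^2\,dt\ \le\ C\,\mathbb E_\Lambda\Phi(\xi).$$

The sample size and the exponent do not depend on the number of epochs. The right side is linear in the law of $\xi$, so the inequality can be averaged over random histories, such as those defining the subordinated Kingman coalescents of [5, 9]. Drastic bottlenecks are detected by a second statistic, given in Proposition 2.4.

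Determination by finitely many moments is the analogue of finite forcibility in graph limit theory, and we borrow the use of sums of squares from that subject [8, 16]. It also has precedents in characterizations by moments of order statistics [21] and in the test of exponentiality of [1]. Annihilating operators are used in [2, 3] to recover piecewise holonomic functions from moments, with competitors in the same class.

### 1.3 Confidence sets

We now observe $L$ independent loci with the same history. Each locus is a copy of $[0,1]$ and follows the ancestral recombination graph [10], with a known recombination rate $\rho\ge0$. Thus pairs of lineages merge at rate $d\Lambda$, and each lineage splits at rate $\rho$ and mutates at rate $\theta$, at uniform positions. Only mergers occur during a jump of $\Lambda$.

**Theorem 1.4.** *For $\alpha\in(0,1)$ there is a set of histories $\mathcal C_L$, computed from four sequences at $L$ loci, with the following properties.*

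1. *For every history $\Lambda$, $\mathbb P_\Lambda(\Lambda\in\mathcal C_L)\ge1-\alpha$.*
2. *Let $\rho=0$, let $\Lambda_0$ be piecewise constant and let $I$ be a compact interval in the interior of an epoch. There is $C$ such that, whenever $\Lambda_0\in\mathcal C_L$, every $\Lambda\in\mathcal C_L$ satisfies*
$$\operatorname{dist}(\Lambda,\Lambda_0)\le CL^{-1/10},\qquad \|z-z_0\|_{L^2(I)}\le CL^{-1/4}.$$
3. *If $\rho>0$, the same holds for every $\eta>0$ with exponents $-1/10+\eta$ and $-1/4+\eta$.*

In particular, rejecting $\Lambda_0$ when $\Lambda_0\notin\mathcal C_L$ is a test of level $\alpha$. It has power at least $1-\alpha$ against every history beyond these distances.

**Theorem 1.5.** *Fix $\delta>0$, $\rho\ge0$ and a piecewise constant $\Lambda_0$, and observe $n$ complete sequences at $L$ loci. In each case below there is $c>0$, independent of $n$, such that for large $L$ some history $\Lambda$ has the stated separation from $\Lambda_0$, while the two laws of the data are within $\delta$ in total variation.*

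1. *If at some $t_i>0$ there is no jump and the size changes by a factor in $(1/9,9)\setminus\{1\}$, then $\operatorname{dist}(\Lambda,\Lambda_0)\ge cL^{-1/10}$.*
2. *If $I$ is an interval of positive length inside an epoch, then $\|z-z_0\|_{L^2(I)}\ge cL^{-1/4}$.*
3. *If $n=2$ and $\rho=0$, then $\operatorname{dist}(\Lambda,\Lambda_0)\ge c\log\log L/\log L$.*

Part 3 is the standard moment matching argument for Poisson mixtures (compare [12]) and is included for contrast. Table 1 summarizes the situation.

| Data | Precision against unrestricted histories |
|---|---|
| Frequency spectrum, any sample size | Constant size is not identified [17] |
| Two sequences, $\rho=0$ | At best $\log\log L/\log L$ |
| Mutation counts in four sequences | $L^{-1/10}$, or $L^{-1/10+\eta}$ if $\rho>0$ |
| Complete sequences, any sample size | In general no better than $L^{-1/10}$ |

*Table 1: Certifying a piecewise constant history from $L$ loci.*

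**Remark 1.6.** The constants depend on $\Lambda_0$, so there is no conflict with the worst-case bound of [20]. We do not determine the best exponent for $\operatorname{dist}$ when no size change is as in Theorem 1.5(1). Samples of size three, rates for exponential epochs and structured populations are not treated.

### 1.4 Outline

Section 2 studies the genealogy of four sequences and proves Theorem 1.2. Theorems 1.3 and 1.4 are proved in Sections 3 and 4. Section 5 constructs a perturbation of a corner, which Section 6 uses to prove Theorem 1.5. Constants $c,C$ may change from line to line.

## 2 The genealogy of four sequences

### 2.1 Observable squares

The reason for taking four sequences is the identity $\binom42=2\binom32$.

**Lemma 2.1.** *Let $X,Y$ be independent with $\mathbb P(X>t)=\mathbb P(Y>t)=z(t)$. Then $(U,V)$ has the law of $(X\wedge Y,X\vee Y)$.*

*Proof.* The first two holding times of $\Pi$ are independent exponentials of rates $6$ and $3$. So its first two jump times are the order statistics of two independent exponentials of rate $3$. Apply the nondecreasing map $s\mapsto\inf\{t:\Lambda(t)\ge s\}$. ∎

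**Lemma 2.2.** *For each polynomial $F(u,v)$ of degree $k$ there is a polynomial $\Phi$ of degree at most $k$ such that $\mathbb E_\Lambda\Phi(\xi)=\mathbb E_\Lambda F(U,V)$ whenever $\mathbb E_\Lambda W^k<\infty$.*

*Proof.* Given the tree, the $\xi_i$ are independent Poisson variables with means $\theta B_i$, where $B_i$ is the length of the branches above $i$ leaves. The shape is independent of the times. With probability $2/3$ it is a caterpillar, and $B$ equals
$$b=(2U+V+W,\ V-U,\ W-V).$$
Otherwise it is balanced and $B=Mb$, where $M(b_1,b_2,b_3)=(b_1-b_3,\,b_2+2b_3,\,0)$.

The map $(U,V,W)\mapsto b$ is linear and invertible, so $F(U,V)=f(b)$ for a polynomial $f$. Put $g=(3f-f\circ M)/2$. Since $M^2=M$, we have $\frac23g+\frac13g\circ M=f$, and hence $\mathbb Eg(B)=\mathbb Ef(b)$. To obtain $\Phi$, replace each monomial $B^a$ in $g$ by $\theta^{-|a|}(\xi)_a$, where $(\xi)_a$ is the product of falling factorials. ∎

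Any differential operator with polynomial coefficients can be written $\mathcal Df=\sum_{j=0}^N(q_jf)^{(N-j)}$. Define
$$\kappa(t,s)=-\sum_{j=1}^Nq_j(s)\frac{(t-s)^{j-1}}{(j-1)!},\qquad R_{\mathcal D}f(t)=q_0(t)f(t)+\int_t^\infty\kappa(t,s)f(s)\,ds,\tag{1}$$
so that $(R_{\mathcal D}f)^{(N)}=\mathcal Df$ on $(0,\infty)$. We also need the polynomials
$$r(t,v)=q_0(t)+\int_t^v\kappa(t,s)\,ds,\qquad F_{\mathcal D}(u,v)=\int_0^ur(t,u)\,r(t,v)\,dt.$$

**Lemma 2.3.** *If $V$ has enough finite moments, then*
$$\mathbb E_\Lambda F_{\mathcal D}(U,V)=\int_0^\infty(R_{\mathcal D}z)^2\,dt.$$
*If $z_0$ decays exponentially and $\mathcal Dz_0=0$ on $(0,\infty)$, then $R_{\mathcal D}z_0=0$ almost everywhere.*

*Proof.* We have $R_{\mathcal D}z(t)=\mathbb E[r(t,X)\mathbf 1_{\{t<X\}}]$. Multiply by the same formula for $Y$, integrate in $t$ and use Lemma 2.1. In the second statement, $R_{\mathcal D}z_0$ agrees almost everywhere with a polynomial, and it tends to zero at infinity. ∎

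For example, $\mathcal D=\partial+1$ gives
$$\mathbb E\big[U-UV+\tfrac12U^2V-\tfrac16U^3\big]\ge0,$$
with equality exactly when $z$ is a multiple of $e^{-t}$ on $[0,\infty)$.

### 2.2 Characterization

*Proof of Theorem 1.2.* The assumption on $\Lambda_0$ makes $z_0$ decay exponentially.

Suppose that $\mathcal Dz_0=0$. The locally integrable solutions of $\mathcal Df=0$ form a finite-dimensional space, because they are classical between consecutive zeros of the leading coefficient. Let $\mathcal V_j$ consist of the solutions whose moments of orders $0,\dots,j$ converge absolutely and vanish. These spaces decrease, so they are constant from some index $j_0$ on.

Let $k$ be large and let $\Lambda$ share the moments of $(U,V)$ up to order $k$. Lemma 2.3 gives $R_{\mathcal D}z=0$, so $\mathcal Dz=0$. Since
$$\int_0^\infty t^jz\,dt=\frac{\mathbb E[U^{j+1}+V^{j+1}]}{2(j+1)},$$
we get $z-z_0\in\mathcal V_{j_0}$. Thus $z$ and $z_0$ are survival functions with all moments equal. A law with an exponential tail is determined by its moments, so $\Lambda=\Lambda_0$. The assertion about $\xi$ follows from Lemma 2.2.

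Conversely, suppose that $z_0$ is not holonomic, and fix $k$. By Lemma 2.1, $\mathbb P(U>s,V>t)$ equals $2z(s)z(t)-z(t)^2$ for $s\le t$, and $z(s)^2$ otherwise. The moments of order at most $k$ are therefore functions of the finite list
$$\int t^az,\qquad\int t^az^2,\qquad\iint_{s<t}(s^at^b-s^bt^a)\,z(s)z(t)\,ds\,dt,\tag{2}$$
where $a,b\le k$, and $a<b$ in the last family. Indeed, the symmetric double integrals are products of terms of the first family.

We claim that the derivatives of these functionals at $z_0$ are linearly independent on $C_c^\infty(0,\infty)$. Take a linear combination with polynomial coefficients $p(t)$, $q(t)$ and an antisymmetric kernel $H(s,t)$. Its gradient is
$$p(t)+2q(t)z_0(t)+2\int_0^tH(s,t)z_0(s)\,ds-\int_0^\infty H(s,t)z_0(s)\,ds.$$
Suppose that this vanishes. Put $q_0=q$ and expand $H(s,t)=\sum_{j\ge1}q_j(s)(t-s)^{j-1}/(j-1)!$. Differentiating $N$ times, with $N$ large, gives $\sum_j(q_jz_0)^{(N-j)}=0$. As $z_0$ is not holonomic, $q=H=0$, and then $p=0$.

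The implicit function theorem, in a suitable finite-dimensional space of test functions, now gives arbitrarily small $\varphi\ne0$ such that $z_0+\varphi$ and $z_0$ have the same values in (2). Since $z_0>0$ and $dz_0\le-3cz_0\,dt$, the function $z_0+\varphi$ is positive and nonincreasing for small $\varphi$. It defines another history with the same moments. ∎

### 2.3 Drastic bottlenecks

In this subsection only, we enlarge the model. At a locally finite, possibly random, set of times, the lineages also pass instantaneously through Wright-Fisher generations of finite size, as in [9]. Let $U,V,W$ be the first times with at most three, two and one lineages. Let $\zeta,\zeta'$ count the mutations carried exactly by $\{1,2\}$ and by $\{3,4\}$. The use of pairs of sites to detect multiple mergers goes back to [19].

**Proposition 2.4.** *Let $\mathcal E$ be the event that the number of lineages drops from four to two in a single such generation. If $\mathbb EW^2<\infty$, then*
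$$\mathbb E\big[6\zeta\zeta'-\xi_3(\xi_2+\xi_3-1)\big]=\tfrac27\,\theta^2\,\mathbb E\big[(W-V)^2\mathbf 1_{\mathcal E}\big].$$

*Proof.* If there are never exactly two lineages, the statistic is zero and $V=W$. Otherwise, given the unlabelled tree, its mean is $\theta^2(W-U)(W-V)$ multiplied by $2$ for a balanced tree and by $-1$ for a caterpillar.

Condition on the successive numbers of lineages and their times. If two is reached from three, the tree is balanced with probability $1/3$, and the contributions cancel. On $\mathcal E$ we have $U=V$, and the symmetry property of [9] makes the seven partitions into two blocks equally likely. Three are balanced, which gives $2\cdot\frac37-\frac47=\frac27$. ∎

This mean is zero under every history. It is positive under the symmetric and drastic bottleneck coalescents of [9] as soon as bottlenecks of size at least two occur.

## 3 Piecewise constant histories

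We apply Lemma 2.3 to several operators. One controls the interior of the epochs. The others are chosen so that their leading coefficient has only a simple zero at a given $t_i$, which is what makes the exponent independent of $m$.

*Proof of Theorem 1.3.* **Step 1: the statistic.** Set
$$K=m+1,\qquad D=\prod_{i=0}^m(\partial+3c_i),\qquad\pi(t)=\prod_{i=0}^m(t-t_i).$$
The distribution $D(z_0\mathbf 1_{[0,\infty)})$ is a combination of derivatives of order less than $K$ of the Dirac masses at the $t_i$. Multiplication by $\pi^K$ annihilates it.

Let $\mathcal N$ be the finite-dimensional space of functions that solve $Dg=0$ on each epoch separately. Its elements decay exponentially, so they are determined by their moments. Hence there is $J$ such that the functionals $g\mapsto\int\pi^{2K}t^jg$, $j\le J$, separate the points of $\mathcal N$. Put
$$J'=2K^2+J+1,\qquad p=\pi^K(1+t)^{J'},\qquad\mathcal D=pD.$$
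Then $\mathcal Dz_0=0$, so $z_0$ is holonomic.

Next fix $i$, let $a=\prod_{l\ne i}(t-t_l)^K$, and move the origin to $t_i$. The distribution $aD(z_0\mathbf 1_{[0,\infty)})$ is a scalar multiple of $P(\partial)\delta_0$, for a monic polynomial $P$ of degree $d<K$. Since $tP(\partial)\delta_0=-P'(\partial)\delta_0$, the operator
$$\mathcal D_i=\big(P(\partial)\circ t+P'(\partial)\big)\circ a\circ D$$
annihilates $z_0$. Its order is $K+d$. Moving all derivatives to the left, we find that its first two coefficients satisfy
$$q_0(t)=t\,a(t),\qquad q_1(0)=-\nu\,a(0),\qquad\nu:=K-d\ge1.\tag{3}$$

Back in the original time variable, let $\mu_j=\int_0^\infty t^jz_0$ and define
$$F(u,v)=F_{\mathcal D}(u,v)+\sum_{i=0}^mF_{\mathcal D_i}(u,v)+\sum_{j<J'}\Big(\frac{u^{j+1}}{j+1}-\mu_j\Big)\Big(\frac{v^{j+1}}{j+1}-\mu_j\Big).$$
Let $\Phi$ correspond to $F$ through Lemma 2.2, and take $k$ large. With $f=z-z_0$, Lemmas 2.1 and 2.3 give
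$$\varepsilon:=\mathbb E_\Lambda\Phi(\xi)=\|R_{\mathcal D}f\|_2^2+\sum_i\|R_{\mathcal D_i}f\|_2^2+\sum_{j<J'}\Big(\int_0^\infty t^jf\Big)^2.\tag{4}$$
In particular, $\mathbb E_{\Lambda_0}\Phi=0$.

**Step 2: inside the epochs.** Write $R=R_{\mathcal D}f$. In the interior of each epoch,
$$Df=p^{-1}R^{(K)}=\sum_{j=0}^K(a_jR)^{(j)},\qquad a_j=(-1)^{K-j}\binom Kj\Big(\frac1p\Big)^{(K-j)}.$$
We have $|a_j|\le C|\pi|^{-2K}$ on bounded sets and $|a_j|\le C(1+t)^{-J'}$ near infinity.

Let $\Gamma$ solve $D\Gamma=0$ with $\Gamma^{(j)}(0)=\mathbf 1_{\{j=K-1\}}$ for $j<K$. Choose an interior point $\tau$ of each epoch, and define on that epoch
$$e(t)=a_K(t)R(t)+\sum_{j=0}^K\int_\tau^t\Gamma^{(j)}(t-s)\,a_j(s)R(s)\,ds.$$
Variation of constants gives $De=Df$, so $g=f-e$ belongs to $\mathcal N$.

On bounded sets, $|\pi^{2K}e|\le C(|R|+\|R\|_2)$. On the last epoch, the exponential decay of $\Gamma^{(j)}$ and Young's inequality give $\|(1+t)^{J'}e\|_{L^2(\tau,\infty)}\le C\|R\|_2$. It follows that $|\int\pi^{2K}t^je|\le C\sqrt\varepsilon$ for $j\le J$. By (4) the same bound holds for $f$, and therefore for $g$. By the choice of $J$, the norm of $g$ in $\mathcal N$ is at most $C\sqrt\varepsilon$. We conclude that
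$$\|f\|_{L^2(I)}\le C_I\sqrt\varepsilon\tag{5}$$
for every closed interval $I\subset[0,\infty)$, bounded or not, that contains no $t_i$.

**Step 3: near $t_i$.** Move the origin to $t_i$ again, and let $\kappa$ be the kernel (1) of $\mathcal D_i$. By (3), $\kappa(0,0)=\nu a(0)$. So there is $C_0$ such that, near the origin,
$$|\kappa(t,s)/a(t)-\nu|\le C_0|s|\qquad\text{for }|t|\le|s|.$$
Fix a small $\eta<1/(2C_0)$, and write
$$R_{\mathcal D_i}f(t)=t\,a(t)f(t)+\int_t^\eta\kappa(t,s)f(s)\,ds+Q(t).$$
Here $Q(t)=\int_\eta^\infty\kappa(t,s)f(s)\,ds$ is a polynomial of bounded degree. By (4) and (5), the other three terms are $O(\sqrt\varepsilon)$ in $L^2(\eta,2\eta)$. Hence the coefficients of $Q$ are $O(\sqrt\varepsilon)$.

Put $u(t)=\int_t^\eta f$ and divide by $a$. In the norm of $L^2(0,\eta)$, Cauchy-Schwarz gives
$$\|tf+\nu u\|\le C\sqrt\varepsilon+C_0\eta\,\|tf\|.$$
On the other hand, $u'=-f$ and $tu^2$ vanishes at $0$ and $\eta$. An integration by parts yields
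$$\|tf+\nu u\|^2=\|tf\|^2+(\nu^2+\nu)\|u\|^2\ge\|tf\|^2.$$
As $f$ is bounded, we may absorb the term $C_0\eta\|tf\|$ and obtain $\|tf\|\le C\sqrt\varepsilon$.

For $i\ge1$, the same argument with $-\eta$ in place of $\eta$ treats the left side. Together with (5), this proves $\int w^2f^2\le C\varepsilon$.

**Step 4: the distance.** Suppose that $\operatorname{dist}(\Lambda,\Lambda_0)>h>0$, so that $h<1$. Both $z$ and $z_0$ are monotone, so $|f|>h$ on some interval of length $h$ in $[0,\infty)$. On at least half of that interval, $w\ge h/(4K)$. Therefore $\int w^2f^2\ge h^5/(32K^2)$. ∎

## 4 Confidence sets

### 4.1 Construction

Let $\xi^{(j)}$ be the vector of counts in the window $[0,2^{-j}]$ of a locus. For $j\ge0$ and $a\in\mathbb Z_+^3$, define
$$A_{j,a}=\{\xi_i^{(j)}\ge a_i,\ i=1,2,3\},\qquad\omega_{j,a}=\frac1{(j+1)(j+2)}\prod_{i=1}^3\frac1{(a_i+1)(a_i+2)}.$$
The weights sum to one. For two laws of the data at one locus, set
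$$\Delta(P,Q)^2=\sum_{j,a}\omega_{j,a}\Big(\sqrt{P(A_{j,a})}-\sqrt{Q(A_{j,a})}\Big)^2.$$
With $P_\Lambda$ the law under $\Lambda$ and $\hat P$ the empirical law of the $L$ loci, we define
$$\mathcal C_L=\{\Lambda:\ \Delta(\hat P,P_\Lambda)\le(\alpha L)^{-1/2}\}.$$

**Proposition 4.1.** *Let $\Lambda_0$ and $I$ be as in Theorem 1.4. If $\Delta(P_\Lambda,P_{\Lambda_0})\le\varepsilon$, then $\operatorname{dist}(\Lambda,\Lambda_0)^5+\|z-z_0\|^2_{L^2(I)}$ is at most $C\varepsilon$ when $\rho=0$. When $\rho>0$, it is at most $C_\eta\varepsilon^{1-\eta}$ for every $\eta>0$.*

*Proof of Theorem 1.4.* An empirical frequency $\hat p$ with mean $p>0$ satisfies
$$\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le\mathbb E(\hat p-p)^2/p\le1/L.$$
So $\mathbb E_\Lambda\Delta(\hat P,P_\Lambda)^2\le1/L$, and Markov's inequality gives part 1. Any two members of $\mathcal C_L$ are within $2(\alpha L)^{-1/2}$ for $\Delta$. Parts 2 and 3 follow from Proposition 4.1. ∎

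### 4.2 From the data to the moments

A competing history may have infinite moments, so we truncate it before applying Theorem 1.3.

*Proof of Proposition 4.1.* We may take $\varepsilon$ small. Write $P_0=P_{\Lambda_0}$. Each event $A=A_{j,a}$, of weight $\omega$, satisfies
$$P_\Lambda(A)\le2P_0(A)+\frac{2\varepsilon^2}\omega,\qquad|P_\Lambda(A)-P_0(A)|\le2\varepsilon\sqrt{\frac{P_0(A)}\omega}+\frac{\varepsilon^2}\omega.\tag{6}$$

Let $T=\varepsilon^{-\beta}$, with $\beta>0$ small. Let $\Lambda^T$ equal $\Lambda$ before $T$ and $\infty$ from $T$ on. Below, $k$ is the degree of $\Phi$, and $C'$ denotes exponents that depend only on $k$. We use two tail bounds. Under $\Lambda^T$, the number of segregating sites is dominated by a Poisson variable of mean $4\theta T$. Under $\Lambda_0$, the height of the tree at a given site has an exponential tail.

**The case $\rho=0$.** Given $W>T$, there are at least $\theta T$ mutations with probability at least $1/2$, and then some $\xi_i\ge\theta T/3$. Under $P_0$ the counts have exponential tails. So (6) gives
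$$z(T)\le\mathbb P_\Lambda(W>T)\le C\varepsilon^2T^2.$$
This also bounds the total variation distance between $P_\Lambda$ and $P_{\Lambda^T}$.

Taking finite differences, write $\Phi(\xi)=\sum_a\phi_a\mathbf 1_{A_{0,a}}$ with $|\phi_a|\le C(1+|a|)^k$. The terms with $|a|>T^2$ contribute $o(\varepsilon)$ under both $P_{\Lambda^T}$ and $P_0$. Applying (6) to the others, we obtain
$$\mathbb E_{\Lambda^T}\Phi\le C\varepsilon\sum_a|\phi_a|\sqrt{P_0(A_{0,a})/\omega_{0,a}}+C\varepsilon^2T^{C'}+o(\varepsilon)\le C\varepsilon,$$
if $\beta$ is small enough. Theorem 1.3 now applies to $\Lambda^T$. This suffices, because $\operatorname{dist}(\Lambda,\Lambda^T)\le z(T)$ and the two histories agree on $I$.

**The case $\rho>0$.** We first show that $e^{-\Lambda(T)}\le C\varepsilon$. Take a dyadic window of length $s\in(1/(2T),1/T]$. With probability $e^{-2\rho sT-\Lambda(T)}$, the ancestors of this window in sequences 1 and 2 neither merge nor recombine within it up to time $T$. They then accumulate a Poisson number of segregating mutations, of mean $2\theta sT\ge\theta$.

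Fix an integer $l\ge1/\beta$. Under $\Lambda$, one of the three counts in the window is thus at least $l$ with probability at least $ce^{-\Lambda(T)}$. Under $\Lambda_0$, the $l$-th factorial moments bound this probability by $Cs^l\le C\varepsilon$. The claim follows from (6).

Next consider two sequences and two sites $y-\delta<y$. If they have coalesced by time $T$ at $y-\delta$ but not at $y$, then a breakpoint in $(y-\delta,y)$ has hit one of the two lineages of $y$. This has probability at most $2\rho\delta Te^{-\Lambda(T)}$. Sum over a grid, let $\delta\to0$, and sum over the six pairs. The probability that some site has no common ancestor by time $T$ is at most $6(1+2\rho T)e^{-\Lambda(T)}$.

Truncation therefore changes $P_\Lambda$, and also $P_0$, by at most $CT\varepsilon$ in total variation. Split the sums at $|a|=T^2$ as before. For $j=O(\log T)$, we find that the factorial moments of $\xi^{(j)}$ of order at most $k$ differ by at most $C\varepsilon T^{C'}$ between $\Lambda^T$ and $\Lambda_0^T$.

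It remains to remove recombination. For either truncated history and $|b|\le k$, let $\mu(s)$ be the factorial moment of index $b$ in the window $[0,s]$, divided by $(\theta s)^{|b|}$. After rescaling the window, $\mu(s)$ is the expected product of branch lengths at $|b|$ uniform sites of a locus with recombination rate $\rho s$. Thus $\mu(0)$ is the corresponding moment without recombination.

At most $4k$ lineages are ancestral to these sites. Their recombinations can be generated by thinning a Poisson process of rate $4k\rho s$ on $[0,T]$. Given the number of its points, the expected product does not depend on $s$ and is at most $(4T)^k$. Consequently, for every $J\ge1$,
$$|\mu^{(J)}(s)|\le(8k\rho T)^J(4T)^k.$$

Take $J\ge k+1/\beta$ and a dyadic $s\in(T^{-2}/2,T^{-2}]$. Extrapolate to $0$ by Lagrange interpolation at $s,s/2,\dots,s/2^{J-1}$. The weights depend only on $J$, and the remainder is at most $Cs^JT^{J+k}\le C\varepsilon$. The two values of $\mu(0)$ therefore differ by at most $C\varepsilon T^{C'}s^{-k}$.

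The mean of $\Phi$ without recombination is a fixed linear combination of such values, and it is $o(\varepsilon)$ under $\Lambda_0^T$. Under $\Lambda^T$ it is thus at most $C\varepsilon^{1-(C'+2k)\beta}$. Choose $\beta$ small and conclude as in the first case. ∎

## 5 An interlude on corners

A change of size is a corner in the graph of $\Lambda_0$. To prove the lower bound, we modify that corner while keeping six of its moments.

Fix $c_-,c_+>0$, and let $y_0(s)$ be $c_-s$ for $s\le0$ and $c_+s$ for $s\ge0$. A *perturbation of order $p$* is a nondecreasing Lipschitz function $y\ne y_0$ that equals $y_0$ outside $[-1,1]$ and satisfies
$$\int s^a(y^b-y_0^b)\,ds=0\qquad(a\ge0,\ b\ge1,\ a+b\le p).\tag{7}$$
Perturbations of order $1$ always exist: add a small odd test function to $y_0$.

**Lemma 5.1.** *If $c_+/c_-\in(1/9,9)\setminus\{1\}$, there is a perturbation of order $3$.*

*Proof.* Conditions (7) are invariant under adding a linear function to both $y$ and $y_0$, under rescaling either axis, and under $(s,y)\mapsto(-s,-y)$. It is therefore enough to find a nonzero, compactly supported Lipschitz function $\varphi$ with
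$$(|s|+\varphi)'\ge-\sigma,\qquad\sigma:=\frac{c_++c_-}{|c_+-c_-|}>\frac54,$$
that satisfies
$$\int\varphi=\int s\varphi=\int s^2\varphi=\int(2|s|\varphi+\varphi^2)=\int s(2|s|\varphi+\varphi^2)=0\tag{8}$$
and
$$\mathcal M(\varphi):=\int\varphi^2(3|s|+\varphi)=0.$$

We first make $\mathcal M$ negative. Choose $\gamma\in(1/4,\min(1,\sigma-1))$, and let
$$\varphi_*(s)=-\gamma(s+1)\ \text{ on }[-1,0],\qquad\varphi_*(s)=-\gamma-(2+\gamma)s\ \text{ on }\Big[0,\frac\gamma{1-\gamma}\Big].$$
On both intervals, $|s|+\varphi_*$ has slope $-1-\gamma$. Let $\varphi_*$ return linearly to zero on a very short further interval, and vanish elsewhere. With $b=(2+\gamma)/(1-\gamma)>3$, the first two intervals contribute to $\mathcal M(\varphi_*)$ the amount
$$\frac{\gamma^2(1-\gamma)}4-\frac{\gamma^4}{1-\gamma}\Big(\frac12+\frac b3+\frac{b^2}{12}\Big)<\frac{\gamma^2\big((1-\gamma)^2-9\gamma^2\big)}{4(1-\gamma)}<0.$$
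So $\mathcal M(\varphi_*)<0$ if the last interval is short enough. On the other hand, $\mathcal M(\lambda_0\varphi_*)>0$ for a small $\lambda_0>0$. Every $\lambda\varphi_*$ with $\lambda\in[\lambda_0,1]$ satisfies the slope constraint.

We now enforce (8) by a correction far from the origin. The functions $1,s,|s|,s^2,s|s|$ are linearly independent on $\{1<|s|<2\}$, and homogeneous of degrees $d_1,\dots,d_5\ge0$. Choose test functions $g_1,\dots,g_5$ on this set, dual to them under integration, and put
$$G_i(s)=\frac1J\sum_{j=J+1}^{2J}2^{-j(d_i+1)}g_i(2^{-j}s).$$
The $G_i$ are still dual to the five functions. For large $J$ their supports avoid that of $\varphi_*$, and
$$\|G_i\|_{C^1}+\int(1+|s|)G_i^2\le C/J.$$

For $\varphi=\lambda\varphi_*+\sum_ix_iG_i$, system (8) takes the form $x=v(\lambda)+Q(x)$. Here $v$ is continuous and independent of $J$, and $Q$ is quadratic with coefficients $O(1/J)$. For large $J$, the contraction principle gives a solution $x(\lambda)$, continuous in $\lambda\in[\lambda_0,1]$ and bounded uniformly in $J$.

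The resulting $\varphi$ is nonzero and satisfies the slope constraint, and $\mathcal M(\varphi)=\mathcal M(\lambda\varphi_*)+O(1/J)$. By the intermediate value theorem, $\mathcal M(\varphi)=0$ for some $\lambda$. ∎

We use (7) through the iterated integrals of the path $s\mapsto(s,y(s))$, $s\in[-1,1]$. These are indexed by words in the letters $\mathsf x=ds$ and $\mathsf y=dy$, and they multiply according to the shuffle product. By Radford's theorem [18, Chapter 6], each is a polynomial in those indexed by Lyndon words of no greater length.

**Lemma 5.2.** *If $y$ is a perturbation of order $p\le3$, then the paths defined by $y$ and $y_0$ have the same iterated integrals up to length $p+1$.*

*Proof.* With $\mathsf y<\mathsf x$, the Lyndon words of length at most four are $\mathsf x$, $\mathsf y$ and the words $\mathsf y^b\mathsf x^{a+1}$ with $b\ge1$ and $a+b\le3$. The two paths have the same endpoints, which settles the single letters. The integral indexed by $\mathsf y^b\mathsf x^{a+1}$ is
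$$\frac1{a!\,b!}\int_{-1}^1(y(s)-y(-1))^b(1-s)^a\,ds,$$
and (7) preserves it when $a+b\le p$. ∎

## 6 Indistinguishable histories

Let $\tau>0$ and suppose that $\Lambda_0(t)=\Lambda_0(\tau)+y_0(t-\tau)$ on $[\tau-2\eta,\tau+2\eta]$. Given a perturbation $y$ of order $p\le3$ and $0<h<\eta$, define the history
$$\Lambda_h(t)=\Lambda_0(t)+h\,(y-y_0)\Big(\frac{t-\tau}h\Big).$$

**Proposition 6.1.** *The squared Hellinger distance between the laws of $n$ complete sequences at one locus, under $\Lambda_h$ and $\Lambda_0$, is at most $Ch^{2p+4}$. The constant does not depend on $n$.*

*Proof.* Let $\mathbf e$ record the number $j$ of lineages at time $\tau-\eta$, and the ordered list of the types of the $l$ events in $[\tau-\eta,\tau+\eta]$. The types are merger, split and mutation, and the times are not recorded. Given $\mathbf e$, the data have the same law under both histories, since the lineages and positions involved are chosen uniformly. It suffices to compare the laws $P_h$ and $P_0$ of $\mathbf e$.

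Put $S=(1+j+l)^2$. All its moments are bounded uniformly in $n$ and $h$. Indeed, on $[\tau-2\eta,\tau-\eta]$ the number of lineages has birth rate $\rho j$ and death rate $c_-\binom j2$. Its $q$-th moment $M_q$ then satisfies $M_q'\le C-cM_q^{1+1/q}$, which bounds $M_q(\tau-\eta)$ independently of the starting value. In the window, the splits are dominated by a Yule process. The mergers number at most $j$ plus the splits, and the mutations occur at rate $\theta$ per lineage.

Fix $\mathbf e$. Progress through its list is governed by upper bidiagonal matrices indexed by $\{0,\dots,l\}$, with entries $O(S)$. Let $A$ contain the split and mutation rates, and $B$ the merger rates per unit of $\Lambda$. Then
$$P_h(\mathbf e)=\mathbb P(j)\,\Big[e^{(\eta-h)(A+c_-B)}\,Z_h\,e^{(\eta-h)(A+c_+B)}\Big]_{0,l},\tag{9}$$
where $Z_h=Z(1)$ for the solution of $Z'(s)=hZ(s)(A+y'(s)B)$ with $Z(-1)=\mathrm{Id}$.

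The right side of (9) is an entire function of $h$. If $y$ is replaced by $y_0$, it is constant and equal to $P_0(\mathbf e)$. The coefficient of $h^q$ in $Z_h$ is a sum of words of length $q$ in $A$ and $B$, weighted by the iterated integrals of the path. By Lemma 5.2, the function $h\mapsto P_h(\mathbf e)-P_0(\mathbf e)$ has a zero of order at least $p+2$ at the origin.

We bound it on a small complex disc. Let $r=\eta/(2S)$, and fix $\gamma\le1$ with $\gamma\|y'\|_\infty\le\min(c_-,c_+)$. Write each of the three factors in (9) as an integral over event times, rescaled to a fixed interval. The integrand is a product of off-diagonal entries and exponentials of diagonal entries. For complex $|h|\le\gamma r$, compare it with the nonnegative integrand obtained from $y_0$ at $h=r$.

- Each event in the middle factor has no larger modulus.
- Each event in an outer factor gains at most $(\eta+r)/(\eta-r)\le1+2/S$, and there are at most $S$ events.
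- The exponentials change by a bounded factor, since $rS$ is bounded.

Hence $|P_h(\mathbf e)|\le CP_0(\mathbf e)$ on the disc. The Schwarz lemma gives
$$|P_h(\mathbf e)-P_0(\mathbf e)|\le C(hS)^{p+2}P_0(\mathbf e)\qquad\text{when }hS\le\gamma\eta/2.$$
Therefore
$$\sum_{\mathbf e}\big(\sqrt{P_h(\mathbf e)}-\sqrt{P_0(\mathbf e)}\big)^2\le Ch^{2p+4}\,\mathbb E_0S^{2p+4}+(P_0+P_h)(hS>\gamma\eta/2)\le Ch^{2p+4}.\qquad∎$$

*Proof of Theorem 1.5.* The squared Hellinger distance is subadditive over independent loci. So the total variation distance for $L$ loci is at most $C\sqrt L\,h^{p+2}$.

For part 1, take $\tau=t_i$ and the perturbation of order $3$ from Lemma 5.1. Near $\tau$ the histories are uniformly Lipschitz and differ somewhere by a fixed multiple of $h$. Thus $\operatorname{dist}(\Lambda_h,\Lambda_0)\ge ch$. Choose $h$ to be a small multiple of $L^{-1/10}$.

For part 2, take $\tau$ in the interior of $I$ and a perturbation of order $1$. Then $\|e^{-3\Lambda_h}-z_0\|_{L^2(I)}\ge ch^{3/2}$. Choose $h$ to be a small multiple of $L^{-1/6}$.

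For part 3, the number of differences between the two sequences is a sufficient statistic. Given their coalescence time $t$, it is Poisson with mean $2\theta t$. Take a compact interval inside an epoch, with affine coordinate $s\in[-1,1]$. On it, add $c_*\sin((q+1)\arccos s)$ to the density of the coalescence time, where $c_*>0$ is smaller than the minimum of that density on the interval.

By the orthogonality of the Chebyshev polynomials of the second kind, this perturbation is orthogonal to all polynomials of degree less than $q$. It therefore defines a history $\Lambda$. The survival function moves by at least $c/q$ somewhere and stays uniformly Lipschitz on the interval, so $\operatorname{dist}(\Lambda,\Lambda_0)\ge c/q$.

The $q$-th derivative of $t\mapsto\mathrm{Poisson}(2\theta t)$ has $\ell^1$ norm at most $(4\theta)^q$. By Taylor's formula, the total variation distance at one locus is at most $C^q/q!$. With $q=\lceil2\log L/\log\log L\rceil$, we have $LC^q/q!\to0$. ∎
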